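\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The optimal density bound for the anti-Ramsey threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is anti-Ramsey for $H$ if every proper edge-colouring of $G$ contains a rainbow copy of $H$. Kuperwasser proved that this property has a semi-sharp threshold in $G_{n,p}$ at $n^{-1/m_2(H)}$ whenever $m_2(H)\ge 19$. We prove the same whenever $m_2(H)>20/7$, and show that it fails for a graph with $m_2(H)=20/7$. Our main tool is a colouring theorem for graphs of maximum average degree at most $2d$, which makes every rainbow subgraph obey the Maxwell count of $d$-dimensional rigidity.
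\end{abstract}

\maketitle

\section{Introduction}

An edge-coloured graph is \emph{rainbow} if no colour appears on it twice, and $G$ is \emph{anti-Ramsey} for $H$ if every proper edge-colouring of $G$ contains a rainbow copy of $H$. The study of this property in the random graph $G_{n,p}$ goes back to R\"odl and Tuza~\cite{RT}. Two densities govern it:
\[
m(G)=\max_{\emptyset\ne F\subseteq G}\frac{e_F}{v_F}
\qquad\text{and}\qquad
m_2(H)=\max_{F\subseteq H,\ v_F\ge3}\frac{e_F-1}{v_F-2}.
\]
The random Ramsey theorem of R\"odl and Ruci\'nski~\cite{RR} suggests a threshold at $n^{-1/m_2(H)}$. Kohayakawa, Konstadinidis and Mota confirmed one half of this prediction.

\begin{thm}[\cite{KKM14}]\label{thm:one}
If $H$ contains a cycle, then there is a $c_1$ such that $G_{n,p}$ is anti-Ramsey for $H$ with high probability when $p\ge c_1n^{-1/m_2(H)}$.
\end{thm}

The other half can fail because of a small subgraph. For every $c>0$, a fixed graph $G$ appears at $p=cn^{-1/m(G)}$ with probability bounded away from zero~\cite[Chapter~3]{JLR}. Hence an anti-Ramsey graph $G$ with $m(G)\le m_2(H)$ rules out a matching $0$-statement. This is the only obstruction when $H$ is \emph{strictly $2$-balanced}, meaning that all its proper subgraphs have smaller $m_2$.

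\begin{thm}[Nenadov--Person--\v{S}kori\'c--Steger~\cite{NPSS}, Behague--Hancock--Hyde--Letzter--Morrison~\cite{BHHLM}]\label{thm:reduction}
Let $H$ be strictly $2$-balanced with $e_H\ge5$ and $m_2(H)>1$. If no graph $G$ with $m(G)\le m_2(H)$ is anti-Ramsey for $H$, then there is a $c_0>0$ such that with high probability $G_{n,p}$ is not anti-Ramsey for $H$ when $p\le c_0n^{-1/m_2(H)}$.
\end{thm}

The predicted exponent is correct for cliques and cycles on at least five vertices~\cite{BCMP,KMPS,NPSS}. It is wrong for infinitely many graphs~\cite{KKM18}, and the densest exception we know of in the literature is $K_4$, with $m_2(K_4)=5/2$ and threshold $n^{-7/15}$~\cite{KMPS}. Kuperwasser~\cite{Kup} showed that there are no exceptions with $m_2(H)\ge19$, leaving open how dense an exception can be.

We determine the answer. Let $Q_t$ be the graph obtained from a triangle by adding $t$ independent vertices, each adjacent to the whole triangle.

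\begin{thm}[anti-Ramsey threshold]\label{thm:main}
For every graph $H$ with $m_2(H)>20/7$ there are $c_0,c_1>0$ such that
\[
\lim_{n\to\infty}\Pr(G_{n,p}\text{ is anti-Ramsey for }H)=
\begin{cases}
1,& p\ge c_1n^{-1/m_2(H)},\\
0,& p\le c_0n^{-1/m_2(H)}.
\end{cases}
\]
The bound is best possible: $m_2(Q_6)=20/7$, and no such $c_0$ exists for $H=Q_6$.
\end{thm}

The $0$-statement comes from the following deterministic result.

\begin{thm}\label{thm:det}
If $H$ is strictly $2$-balanced with $m_2(H)>20/7$, then every graph $G$ with $m(G)\le m_2(H)$ has a proper edge-colouring without a rainbow copy of $H$.
\end{thm}

\begin{remark}
All of $Q_1=K_4,Q_2,\dots,Q_6$ are exceptions, and for the first five even the exponent is wrong. We do not classify the exceptions with $m_2(H)\le20/7$.
\end{remark}

The main new ingredient is Proposition~\ref{prop:maxwell}, a colouring theorem for integer densities. As in~\cite{Kup}, we first make $G$ sparser by spending one colour on each of a few matchings. These two steps settle all but four values of $e_H$ for each $v_H$. For those we track the density of $G$ as it is assembled from copies of $H$, in the spirit of~\cite{KMPS,NPSS}, and colour with Fano planes.

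\section{The proof}

For a real number $x$ write $\rho_x(F)=xv_F-e_F$. For a vertex set, $\rho_x$ refers to the induced subgraph. All colourings are proper edge-colourings. Separate colouring steps use separate palettes unless we say otherwise, and each edge left uncoloured receives a colour of its own at the end.

Besides the theorems of Hall and K\"onig, we use the following results.
\begin{itemize}
\item (Hakimi~\cite{Hak}) For an integer $d$, a graph with $m(G)\le d$ has an orientation with out-degrees at most $d$.
\item (Vizing~\cite{Viz64,Viz65}) A graph of maximum degree $\Delta$ can be coloured with $\Delta+1$ colours. If at most two vertices have degree $\Delta$, then $\Delta$ colours suffice. If the graph is $d$-degenerate, then $\max\{\Delta,2d\}$ colours suffice.
\item (Galvin~\cite{Gal}) A bipartite graph of maximum degree $\Delta$ can be edge-coloured from any lists of size $\Delta$.
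\item (Grout--Moore~\cite{GM}) If $d,h$ are positive integers and $m(G)\le d+\frac{h}{d+h+1}$, then $G$ decomposes into a graph $G'$ with $m(G')\le d$ and a graph whose components have at most $h$ edges each.
\end{itemize}

We first treat integer densities and use them to restrict a counterexample to Theorem~\ref{thm:det}. We then develop the Fano plane colouring and eliminate the remaining cases.

\subsection{Integer densities}

\begin{prop}\label{prop:maxwell}
Let $d\ge2$ be an integer and let $m(G)\le d$. Then $G$ has a colouring in which every rainbow subgraph $F$ with $v_F\ge d$ satisfies $\rho_d(F)\ge\binom{d+1}{2}$.
\end{prop}

We delete vertices one at a time and compensate with edges between their neighbours, much as in the inverse Henneberg steps of rigidity theory~\cite{TW}. The process maintains a simple graph $J$ whose edges are \emph{active} or \emph{frozen}. An active edge costs one unit and a frozen edge costs two. A \emph{payment} assigns each unit to an end of its edge so that no vertex pays more than $d$ units. The edge $uw$ is an \emph{arc} $u\to w$ if $u$ pays its entire cost. A frozen edge paid for by both ends is \emph{shared}.

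\begin{lemma}\label{lem:pairs}
Suppose that $J$ is nonempty, has a payment and has minimum degree greater than $d$, but is not a $2d$-regular graph without frozen edges. Then there are a payment, a vertex $x$ of some degree $d+j$, and distinct neighbours $u_1,w_1,\dots,u_j,w_j,y$ of $x$ such that $xy$ is active, no $u_iw_i$ is a frozen edge, and each pair $u_iw_i$ is of one of two kinds:
\begin{itemize}
\item \emph{ordinary}: $u_i\to x$ is an active arc, and $xw_i$ is active or shared;
\item \emph{exceptional}: $u_ix$ is shared, and $u_iw_i$ is an active edge.
\end{itemize}
At most one pair is exceptional, and if there is one then there are two choices for $y$.
\end{lemma}

We deduce the proposition first.

\begin{proof}[Proof of Proposition~\ref{prop:maxwell}]
Start with $J=G$ and all edges active. Hakimi's theorem gives a payment. Throughout, $J$ has a payment and each active edge $uw$ is represented by an uncoloured $u$--$w$ path in $G$. This path is either a single edge, and $uw$ is \emph{plain}, or it has length two and its middle vertex is outside $V(J)$, and $uw$ is \emph{bent}. The paths are edge-disjoint, so bent edges with a common end have different middle vertices.

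For $F\subseteq G$, let $F_J$ be the subgraph of $J$ on $V(F)\cap V(J)$ consisting of all frozen edges on this set and all active edges whose paths lie in $F$. We ensure that $\rho_d(F_J)$ never increases if $F$ is rainbow in the final colouring.

If $J$ has a vertex of degree at most $d$, delete it. If $J$ is empty, or is $2d$-regular without frozen edges, stop. Otherwise apply Lemma~\ref{lem:pairs}, treat each pair $uw=u_iw_i$ as follows, and delete $x$.
\begin{enumerate}
\item If $uw$ is plain or the pair is exceptional, call the pair \emph{central} and freeze $uw$.
\item If the pair is ordinary and $uw$ is bent with path $uzw$, give a common colour to $zw$ and to the edge at $u$ on the path of $ux$. Freeze $uw$.
\item If $uw\notin J$ and $xw$ is shared, add $uw$ as a frozen edge.
\item If $uw\notin J$ and $ux,xw$ are plain, add $uw$ as a bent edge with path $uxw$.
\item Otherwise the paths of $ux$ and $xw$ form a path of length at least three. Give its first and last edges a common colour.
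\end{enumerate}
The paths of the central pairs and of $xy$ are vertex-disjoint, provided that we choose $y$ suitably when an exceptional pair is bent. Give a common colour to one edge from each of them. The resulting graph $J'$ has a payment: $u_i$, and also $w_i$ in case (3), moves a unit from its edge at $x$ to $u_iw_i$ when needed.

Let $F$ be rainbow. If $x\notin V(F)$, then $F_J\subseteq F_{J'}$. Otherwise suppose that $\ell$ of the edges at $x$ are missing from $F_J$. Call a pair \emph{present} if both of its edges to $x$ lie in $F_J$. At least $j-\ell$ pairs are present, and at least $j-\ell+1$ if $xy$ is missing. No present pair is of type (5), and each one of type (2), (3) or (4) is an edge of $F_{J'}$ but not of $F_J$. So is each present central pair, with at most one exception, which can occur only if $xy$ is missing. Thus we lose one vertex and $d+j-\ell$ edges and gain at least $j-\ell$ edges, so $\rho_d(F_{J'})\le\rho_d(F_J)$.

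If we stop at a $2d$-regular graph, choose one edge from each path. A deleted vertex lies on fewer than $d$ paths, because $2j+1\le d+j$ in the lemma. The chosen edges therefore have maximum degree at most $2d$, and we colour them with $2d+1$ colours.

Finally, let $F$ be rainbow with $v_F\ge d$. If $F_J$ has $d$ or $d+1$ vertices at some time, then $\rho_d(F_J)\ge\binom{d+1}2$ since $J$ is simple. Otherwise it ends with at least $d+2$ vertices and at most $2d+1$ edges, and $\rho_d(F_J)\ge d^2-1\ge\binom{d+1}2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Choose a payment with as many shared edges as possible. No frozen arc lies on a directed cycle, since passing one unit along each arc of the cycle would make it shared. Let $\Phi(u)$ be the set of vertices joined to $u$ by frozen edges, and put $c(u)=d-|\Phi(u)|$.

Let $R$ be a strong component of the digraph of arcs that no arc enters. By the degree condition every vertex receives an arc, so $|R|\ge2$. All arcs into vertices of $R$ are active. Hence each $u\in R$ contributes to all its frozen edges and sends between $1$ and $c(u)$ active arcs. It follows that $\sigma(x)=\sum_{u\to x}1/c(u)$ has average at most $1$ over $x\in R$.

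Take $x\in R$ with $\sigma(x)\le1$. Say that it has degree $d+j$ and sends $t$ frozen arcs, so it has at least $j+t$ in-neighbours. List them in increasing order of $c$. The $\ell$th has $c\ge\ell$, with equality only if it is the last, all have the same $c$, and $\sigma(x)=1$. Let $u_1,\dots,u_j$ be the last $j$ in the list, and let $y$ be the head of an active arc from $x$. Excluding these vertices and the heads of frozen arcs leaves $d-t-1$ neighbours of $x$, the \emph{candidates}. If $c(u_i)>t+i$, then at least $i$ candidates lie outside $\Phi(u_i)$. So if $\sigma(x)<1$ we can choose $w_1,\dots,w_j$ greedily, and all pairs are ordinary.

We may now assume that $\sigma=1$ on every such $R$. Then each $u\in R$ sends exactly $c(u)$ active arcs, all inside $R$, and shares all its frozen edges. No arc leaves any such $R$, so every strong component is of this kind. In particular $t=0$, and a vertex $x$ of degree $d+j$ has exactly $j$ in-neighbours.

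The greedy choice at $x$ can now fail only at $u_j$, and only if all in-neighbours have $c=j$, in which case any in-neighbour $u$ may serve as $u_j$. Suppose that $z\in\Phi(u)\setminus\Phi(x)$. Then $z$ can be a candidate only if $x\to z$, and in that case we take $y=z$. At least $j$ candidates now avoid $\Phi(u)$, and we are done. So we may assume that $\Phi(u)\subseteq\Phi(x)$ for all arcs $u\to x$, which makes $\Phi$ constant on each strong component.

There is a frozen edge $xz$, as otherwise $J$ is $2d$-regular. Take an arc $z\to z'$. Then $x\in\Phi(z')$, so $zz'$ is an exceptional pair at $x$. Also, $x$ has $j=c(x)$ in-neighbours and $j$ out-neighbours, and no frozen edge joins two of them because $\Phi$ is constant on their component. Form $j-1$ ordinary pairs from them. Either remaining vertex can be $y$.
\end{proof}

\subsection{A minimal counterexample}

Suppose that Theorem~\ref{thm:det} fails for $H$, and put
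\[
\mu=m_2(H),\quad N=v_H-2,\quad k=\lfloor\mu\rfloor+1,\quad \eta=k-\mu,\quad a=\eta N.
\]
Then $a$ is a positive integer, $e_H=kN+1-a$ and $\rho_k(H)=2k-1+a$. Fix an edge-minimal graph $G$, without isolated vertices, that has $m(G)\le\mu$ and is anti-Ramsey for $H$. A \emph{copy} means a copy of $H$.

\begin{lemma}\label{lem:cases}
Either $k=3$, $a\le3$ and $N>7a$, or else $k=4$, $a=3$, $N\ge4$ and $\rho_4(F)\ge10$ for all $F\subseteq H$ with $v_F\ge4$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:maxwell} with $d=k$, every $F\subseteq H$ with $v_F\ge k$ has $\rho_k(F)\ge\binom{k+1}2$. Since $v_H\ge2\mu-1\ge k$, this gives $a\ge\binom{k-1}2$.

Let $b=N-a$ and $h=\lceil kb/a\rceil$, so that $\mu\le k-1+\frac h{k+h}$. By the Grout--Moore theorem, removing $h$ matchings from $G$ leaves a graph $G'$ with $m(G')\le k-1$; this is trivial if $h=0$. Give each matching one colour and colour $G'$ by Proposition~\ref{prop:maxwell}. A rainbow copy has at most $h$ edges outside $G'$, so
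\[
\binom k2\le\rho_{k-1}(H)+h=2k-3-b+h.
\]
If $k\ge4$ this forces $h>b$, so $b>0$ and $\binom{k-1}2\le a<k$. Hence $k=4$ and $a=3$. If $k=3$ it forces $h\ge b$. Here $\mu>20/7$ means that $b>6a$, so $a\ge4$ would give $h\le\lceil3b/4\rceil<b$.
\end{proof}

Call a nonempty edge set $E\subseteq G$ \emph{reducible} if it has a colouring in which every copy that meets $E$ contains two edges of $E$ of the same colour. By minimality, $G$ has no reducible set. Consequently every edge lies in a copy, and for every partition of $E(G)$ into two nonempty parts some copy meets both.

Every subgraph of $G$ has $\rho_\mu\ge0$. For $F\subseteq H$ we have
\begin{equation}\label{eq:sub}
\rho_\mu(F)\ge\rho_\mu(H)=2\mu-1\ \text{ if }v_F\ge2,\qquad \rho_k(F)\ge2k\ \text{ if }v_F\ge3.
\end{equation}
Since $\rho_x(X\cup Y)=\rho_x(X)+\rho_x(Y)-\rho_x(X\cap Y)$, adding a copy to a graph with which it shares at least two vertices does not increase $\rho_\mu$.

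\subsection{Grouping vertices}

In an oriented graph, call a vertex of out-degree three a \emph{node}. It is \emph{full} in a subgraph $F$ if its three out-edges lie in $F$. A set of nodes is a \emph{group} if their out-edges can be coloured so that any two of the nodes have a colour in common. A rainbow subgraph then has at most one full node in each group. Put
\[
D(x)=\lceil x/7\rceil+1,
\]
so that $D(x)\le(x+13)/7$ for integers $x$.

\begin{lemma}\label{lem:groups}
Let an oriented graph have $m<3$.
\begin{enumerate}[label=(\alph*)]
\item Any set of at most seven pairwise non-adjacent nodes is a group.
\item Any set of at most four nodes is a group.
\item Any set $X$ of nodes can be partitioned into at most $D(|X|)$ groups. If the orientation is acyclic, then two prescribed nodes can be put in a group whose colouring consists of a single monochromatic matching.
\end{enumerate}
\end{lemma}

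\begin{proof}
(a) Assign distinct lines of the Fano plane to the nodes. In the incidence graph of nodes and points, give each edge at a node $x$ the list of the three out-neighbours of $x$, and apply Galvin's theorem. If the incidence $(x,z)$ receives $w$, colour $xw$ with the point $z$. This is proper, and any two lines meet.

(b) Three nodes that induce no directed cycle are the tails of a matching. Indeed, in a suitable order they have at least one, two and three out-neighbours outside the triple.

Adding dummy nodes, assume that there are four. They induce at most two directed triangles, so some node $x$ lies in all of these. We can take $x$ on a directed cycle among the four if there is one, and otherwise take $x$ to have no in-neighbour among them. Give one colour to a matching of the other three. Each such node $u$ has two spare out-edges. An out-edge $xw$ is \emph{bad} for $u$ if it meets both, that is, if $w=u$ or their heads are $x$ and $w$.

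Each $u$ has at most one bad edge. If all three had the same one, $xw$, then every $u\ne w$ would point to both $x$ and $w$. Then $x$ would have an in-neighbour but lie on no directed cycle among the four, contrary to its choice. So we can match the out-edges of $x$ to the three nodes avoiding bad edges. Give each out-edge a common colour with a disjoint spare edge of its partner.

(c) Since $m<3$, some node of $X$ has an out-edge leaving $X$. Extend it to a maximal matching $M$ of out-edges of nodes in $X$. The nodes not covered by $M$ are pairwise non-adjacent. If $|M|\le2$, the covered nodes form one group by (b), and (a) finishes the proof.

Otherwise let the tails of $M$ form a group. At most $|M|-1$ heads lie in $X$. Cover them by $q\le\lceil(|M|-1)/4\rceil\le|M|/3$ groups, using uncovered nodes to bring each group to size four for as long as nodes remain. If all $q$ groups are filled, then at least $7q$ nodes have been used, and we split the rest into sevens. If nodes run out in the $q$th group, then $|X|>7(q-1)$. Either way there are at most $D(|X|)$ groups.

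For the last assertion, take a triple containing the prescribed nodes and a node with no out-neighbour in $X$, and start $M$ with a matching of this triple. The case $|X|=2$ is immediate.
\end{proof}

\subsection{The cases $a=2$ and $a=3$}\label{sec:layers}

We divide $G$ into layers. Start from a vertex set $K$ that spans an edge and has $\rho_\mu(K)\le2\mu-1$ and $\rho_k(K)\le2k-1+a$. Unless stated otherwise, $K$ is the vertex set of a copy. Let $A_1$ be a largest set minimising $\rho_k$ among the supersets of $K$. Given $A_i\ne V(G)$, let $A_{i+1}$ be a largest set minimising $\rho_k$ among the proper supersets $A$ of $A_i$ with $\rho_\mu(A)\le\rho_\mu(A_i)$. Some copy has edges both inside and outside $G[A_i]$, and adding it gives such a set $A$ with $\rho_k(A)\le\rho_k(A_i)+a$. The process ends with $A_\ell=V(G)$.

As $\rho_\mu(A)=\rho_k(A)-\eta|A|$,
\begin{equation}\label{eq:closed}
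\rho_k(A)>\rho_k(A_i)\quad\text{for all }A\supsetneq A_i.
\end{equation}
Let $A_0=\emptyset$ and $R_i=A_i\setminus A_{i-1}$, and let $E_i$ be the set of edges of $G[A_i]$ that meet $R_i$. Define
\[
\delta_i=\rho_k(A_i)-\rho_k(A_{i-1}),\qquad t_i=\bigl(\rho_\mu(A_{i-1})-\rho_\mu(A_i)\bigr)/\eta,
\]
where for $i=1$ we replace $A_0$ by $K_2$. Then $\delta_i\le a$, $t_i\ge0$, and
\begin{equation}\label{eq:size}
|R_1|=\frac{\delta_1}\eta+t_1+2,\qquad |R_i|=\frac{\delta_i}\eta+t_i\ \ (i\ge2),\qquad \sum_it_i\le\frac{2k-1}\eta-2.
\end{equation}
If a copy $F$ has at least two vertices in $A_{i-1}$ and is not contained in it, then
\begin{equation}\label{eq:delta}
1\le\delta_i\le\rho_k(F)-\rho_k(F[A_{i-1}]).
\end{equation}

\begin{lemma}\label{lem:four}
We have $k=3$.
\end{lemma}

\begin{proof}
Suppose that $k=4$, so $a=3$ and $e_H=4N-2$. If $\ell=1$, then $v_G\le10N/3<e_H$, and $v_G$ colours suffice for $G$. So let $\ell\ge2$, $r=|R_\ell|$ and $\delta=\delta_\ell$. We show that $E_\ell$ is reducible.

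By~\eqref{eq:closed}, each vertex of $R_\ell$ has at most three neighbours in $A_{\ell-1}$, so $E_\ell$ has maximum degree at most $r+2$. Three vertices of degree $r+2$ would add twelve edges to $A_{\ell-1}$, contradicting~\eqref{eq:closed}. Hence $E_\ell$ can be coloured with $r+2\le(7+\delta)N/3$ colours. By~\eqref{eq:delta} and Lemma~\ref{lem:cases}, a copy meeting $E_\ell$ has at most three vertices in $A_{\ell-1}$, and at most two if $\delta\ge2$. If it is rainbow, it thus has at most $8N/3+3$, $3N+1$ or $10N/3+1$ edges for $\delta=1,2,3$ respectively. These are less than $e_H$ unless $N=4$ and $\delta=3$.

In that case $r\le11$. Moreover, no vertex has degree $r+2$ in $E_\ell$. Otherwise we could add it to $A_{\ell-1}$ together with a copy that has edges in both $G[A_{\ell-1}]$ and $E_\ell$, showing that $\delta\le2$. As $\mu=13/4$, the graph $G$ is $6$-degenerate, so twelve colours suffice for $E_\ell$. A rainbow copy would have at most $13<e_H$ edges.
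\end{proof}

\begin{lemma}\label{lem:twothree}
We have $a=1$.
\end{lemma}

\begin{proof}
Suppose that $a\in\{2,3\}$. By Hakimi's theorem for $i=1$, and by~\eqref{eq:closed} and Hall's theorem for $i\ge2$, we can orient $E_i$ with all tails in $R_i$ and out-degrees at most three. Let $x_i$ be the number of nodes in $R_i$. Then
\[
x_i\le\delta_i/\eta+t_i-1\quad(i\ge2),\qquad x_1\le N+t_1-1.
\]
For the latter, if $\delta_1=a$ then $\rho_3(A_1)\ge7$, so at least three vertices are not nodes, and otherwise~\eqref{eq:size} suffices. Colour each layer using at most $D(x_i)$ groups.

Let $F$ be a rainbow copy. At most $\rho_3(F)=5+a$ of its vertices are not full, so it has at least $N-3-a$ full nodes. They lie in the layers $R_i$ that meet $F$ and satisfy $v_{F[A_i]}\ge3$. Let $q$ be the number of these layers. By~\eqref{eq:sub} and~\eqref{eq:closed}, $\rho_3(F[A_i])$ is at least $6$ at the first of them and increases at each later one, so $q\le a$. If $q=1$, then by~\eqref{eq:size} the number of full nodes is at most
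\begin{equation}\label{eq:onelayer}
(N+5N/a+10)/7<N-3-a.
\end{equation}
So $q\ge2$.

\emph{Suppose that $a=3$}, so $N\ge22$. If $q=2$, the later layer has $\delta_i\le2$ by~\eqref{eq:delta}. The two layers then contain at most $10N/3-4$ nodes, and so at most $(10N/3+22)/7<N-6$ groups, a contradiction.

If $q=3$, the last layer has $\delta_i=1$, so the last two contain at most $3N-4$ nodes. Let $s$ be the number of vertices of $F$ in these two. Deleting them lowers $\rho_3(F)$ by exactly two. Hence at most two of them are not full, and $s>2N/3$ by strict $2$-balancedness. This gives $(2N+1)/3\le2+(3N+22)/7$, which is false for $N\ge22$.

\emph{Suppose that $a=2$}, so $N\ge15$. Call a vertex set \emph{heavy} if it has $\rho_3\le6$ and more than $N/2+8$ elements. If there is one, we take it as the starting set $K$, and then $t_1>6$.

Since $E_\ell$ is not reducible, some copy $F$ meets it and repeats no colour in it. Consider any such $F$, and let $s=|V(F)\cap R_\ell|$. By~\eqref{eq:onelayer} and~\eqref{eq:delta}, $F[A_{\ell-1}]$ has at least three vertices and $\rho_3=6$, and $\delta_\ell=1$. As above,
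\[
N/2<s\le1+D(|R_\ell|-1)\le1+D(3N-3)<(N+3)/2.
\]
Thus $s=\lfloor N/2\rfloor+1$ and $|R_\ell|\ge7s-19$. By~\eqref{eq:size},
\[
\sum_{i<\ell}t_i\le3N-2-|R_\ell|\le6.
\]
Hence there is no heavy set, and $|R_i|\le N+8$ for $i<\ell$.

Let $w=N+2-s=\lceil N/2\rceil+1$. A \emph{stub} is a subgraph of a copy with $w$ vertices and $3w-6$ edges. Every $F$ as above contains a stub inside $A_{\ell-1}$. As $H$ therefore contains a stub, so does every copy inside $A_{\ell-1}$. It remains to recolour $E_1,\dots,E_{\ell-1}$ so that no stub there is rainbow.

Consider the stubs inside $A_i$ that meet $R_i$. By~\eqref{eq:sub} and~\eqref{eq:closed}, each has at most two vertices in $A_{i-1}$. Form \emph{clusters} in turn: take an unused stub, and for as long as possible add an unused stub that shares three vertices with the current union. A cluster has $\rho_3\le6$, and so at most $N/2+8$ vertices. Each stub has at most one edge in each earlier cluster. Four clusters would cover at least $4(3w-7)-6>3N+24\ge|E_i|$ edges of $E_i$, so there are at most three. For each cluster in turn, colour its uncoloured edges in $E_i$ with at most $N/2+8$ colours. A stub then sees at most $N/2+11<3w-6$ colours.
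\end{proof}

\subsection{The case $a=1$}\label{sec:one}

Now $N\ge8$, $e_H=3N$ and $\rho_3(H)=6$. By~\eqref{eq:sub}, adding a copy to a graph with which it shares at least three vertices does not increase $\rho_3$. We begin with the family of graphs that contains the extremal example.

\begin{lemma}\label{lem:stack}
Let $g\ge6$, and let $B$ be built from a triangle by adding at most $7g+3$ vertices in turn, each joined to exactly three earlier ones. Then $B$ has a colouring with no rainbow subgraph $F$ such that $v_F=g+4$ and $\rho_3(F)=6$.
\end{lemma}

\begin{proof}
Direct each edge to its earlier end. A subgraph on at least three vertices has $\rho_3\ge6$. Equality holds exactly when its first three vertices form a triangle in it, its \emph{base}, and all the others are full. Such a subgraph is induced. We must ensure that a rainbow one has at most $g$ full nodes.

For a triangle $T$, let $W_T$ be the smallest set containing every node whose out-neighbours all lie in $T\cup W_T$. If $F$ has base $T$, its full nodes lie in $W_T$. The sets $W_T$ are nested or disjoint. Indeed, if $W_T$ meets $W_{T'}$, then $B[T\cup W_T]\cup B[T'\cup W_{T'}]$ has $\rho_3=6$. Two edges of its base lie in the same part, so the base is, say, $T$. Then $W_{T'}\subseteq W_T$, and if $T'\ne T$ the last vertex of $T'$ lies in $W_T\setminus W_{T'}$.

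If every $W_T$ has at most $7g-7$ elements, split each maximal one into at most $g$ groups. Otherwise let $W=W_T$ be minimal with $|W|>7g-7$, and let $x_1,x_2,x_3$ be the vertices of $T$ in order. Give the edges of $T$ three \emph{special} colours. If $x_3$ is a node, give its third out-edge the colour of $x_1x_2$ and put $\kappa=2$. If not, put $\kappa=3$. In both cases $|W|\le7g+\kappa$. At most nine nodes lie outside $W$, and we put those other than $x_2,x_3$ into three groups.

Let $y_1,y_2,\dots$ be the nodes with out-neighbourhood $T$. Let $L_i$ consist of the nodes of $W$ that reach $y_i$ by a directed path but reach none of $y_1,\dots,y_{i-1}$. These sets partition $W$, and by ordering the $y_i$ greedily we get $|L_1|\ge|L_2|\ge\cdots$. Colour as follows.
\begin{itemize}
\item For each $i\le\kappa$, give one out-edge of $y_i$ the colour of the opposite edge of $T$, using the $\kappa$ special colours that have not yet been repeated. Split each maximal set $W_{T'}\subseteq L_i-y_i$ into at most $g$ groups, as the minimality of $W$ allows.
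\item Put $y_{\kappa+1},y_{\kappa+2},\dots$ into consecutive groups of seven.
\item For $i>\kappa$ let $w_i=|L_i|-1\le7g-7$. If $w_i\ge5$, split $L_i-y_i$ into at most $D(w_i)\le3w_i/7$ groups. If $w_i\le4$, take $\min\{w_i,3\}$ nodes of $L_i-y_i$, choose for each an out-edge inside $L_i$, and give these edges distinct special colours.
\end{itemize}

Let $F$ be rainbow with base $T'$. If it has no full node in $W$, then it has at most five. Otherwise $W_{T'}$ and $W$ are nested. If $W\subsetneq W_{T'}$, then $F$ contains $T$ and $x_3$ is full, so a special colour is repeated. If $W_{T'}\subsetneq W$, then $W_{T'}$ contains no $y_i$ and all its nodes reach the same $y_i$. It thus lies in one set $L_i-y_i$, and $F$ has at most $g$ full nodes.

Finally let $T'=T$. Then $F$ meets $L_i$ only if it contains $y_i$, and it avoids $y_1,\dots,y_\kappa$. We may assume that $y_{\kappa+1}$ exists, and put $z=|L_{\kappa+1}|$. The sets $L_i$ of the first group of seven contain at most $1+3(z-1)/7$ nodes of $F$. Those of a later group contain at most $|L_i|$, where $i$ is the first index of the group, and $|L_i|\le(|L_{i-6}|+\dots+|L_i|)/7$. In total $F$ has at most
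\[
1+\frac{3(z-1)}7+\frac{7g+\kappa-(\kappa+1)z}7\le g+\frac67
\]
full nodes.
\end{proof}

A \emph{block} is the union of a sequence of copies, each after the first sharing at least three vertices with the union of the earlier ones. The first copy is its \emph{seed}. Every block has $\rho_3\le6$.

\begin{lemma}\label{lem:block}
There is a block $B$, with $c=\rho_3(B)$, such that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $B=G$, $4\le c\le6$ and $v_B\le cN$.
\item $c=6$, $v_B\le7N/2+1$, and $B$ has an edge $f$ such that every copy using an edge of $B-f$ lies in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi(F)=N\rho_\mu(F)=N\rho_3(F)-v_F$, so that $\pi(K_2)=\pi(H)=5N-2$. We distribute the copies into blocks $B_1,B_2,\dots$, extending each by unused copies for as long as possible. Choose $B_1$ to minimise $\pi$ among all blocks. Afterwards, if $O$ is the union so far, choose as the next seed an unused copy $F$ that shares an edge with $O$ and maximises the \emph{cost} $\pi(F\cap O)-(5N-2)$. Costs are nonnegative. Adding a seed lowers $\pi$ of the union by its cost, and no other copy raises it, so the costs sum to at most $5N-2$.

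Each block adds at most one edge to $F\cap O$ for an unused copy $F$. If $F\cap O$ has two, three or four edges, the cost of $F$ is at least $2N-1$, $N-1$ or $3N-2$ respectively. If it has three edges and is not a triangle, the cost is at least $4N-2$. The next seed always costs at least as much as $F$. Since $6N-4>5N-2$, it follows that $F\cap O$ always has at most two edges or is a triangle.

Let $B$ be the last block. If $B=B_1$, then $B=G$ and $v_B\le cN$. As $G$ is $5$-degenerate, $\max\{v_B-1,10\}$ colours suffice for it, so $c\ge4$ and (i) holds.

Otherwise let $O$ be the union of the earlier blocks, let $\Sigma$ be the total cost of the seeds after the first among them, and let $P=B\cap O$. Put
\[
\lambda=\rho_3(O)-\rho_3(G)=\rho_3(P)-c.
\]
We have $0\le\pi(G)=\pi(O)-\lambda N-v_B+v_P$ and $\pi(O)\le\pi(B_1)-\Sigma\le cN-v_B-\Sigma$. Therefore
\begin{equation}\label{eq:half}
2v_B\le(c-\lambda)N+v_P-\Sigma.
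\end{equation}
Also $v_B+e_P\ge3N$, since otherwise a colouring with $v_B$ colours shows that $E(B)\setminus E(P)$ is reducible. If $v_P=2$, then $\lambda=5-c$ and $v_B\le(c-5/2)N+1$, so $c=6$ and (ii) holds.

Suppose that $v_P\ge3$, and add the copies of $B$ to $O$ in order. The seed $F$ lowers $\rho_3$ by $\rho_3(F\cap O)-6\ge v_{F\cap O}-3$. Each later copy meets $O$ in a graph of maximum degree at most two. By~\eqref{eq:sub}, it lowers $\rho_3$ by at least the number of vertices it adds to $P$. Hence $v_P\le\lambda+3$. If $\Sigma\ge2N-1$, then~\eqref{eq:half} and $e_P=3v_P-c-\lambda$ give
\[
v_B+e_P\le(c-\lambda-2)N/2+5\lambda/2+11-c\le2N+5<3N.
\]

If $\Sigma<2N-1$, then each copy of $B$ has at most two edges in $O$, and we claim that $v_P\le\lambda+2$. If the seed $F$ has three or more vertices in $O$, it lowers $\rho_3$ by at least $v_{F\cap O}-2$. If it has two, then by its choice each later copy has at most one edge in $O$, and each vertex added to $P$ lowers $\rho_3$ by at least two. This proves the claim. Thus $\lambda\ge1$ and
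\[
v_B+e_P\le(c-\lambda)N/2+5\lambda/2+7-c\le(5N+7)/2<3N.
\]
Both cases contradict $v_B+e_P\ge3N$.
\end{proof}

\begin{lemma}\label{lem:last}
The graph $G$ has a reducible set.
\end{lemma}

\begin{proof}
We work inside the block $B$ of Lemma~\ref{lem:block}. In alternative (ii) we uncolour $f$ at the end and omit it from the reducible set. For $N\ge8$, each of the following is at most $N-2$:
\begin{gather}
D(5N-5),\qquad D(4N-5)+1,\label{eq:n1}\\
\lfloor s/3\rfloor+D(3N-1-s)\quad(3\le s\le N+1),\label{eq:n2}\\
\lfloor s/3\rfloor+D(3N-4-s)+1\quad(3\le s\le N-1).\label{eq:n3}
\end{gather}
This is immediate for~\eqref{eq:n1}. The other two are at most $(13N+40)/21$ and $(13N+44)/21$. That leaves only~\eqref{eq:n3} with $N=8$, where it equals $6$ for each $s$.

\smallskip
\emph{Building $B$ from a subset.} The \emph{span} $\langle U\rangle$ of a vertex set is obtained by repeatedly adding a vertex with at least three neighbours in the current set. This never increases $\rho_3$. To \emph{saturate} a set is to do the same with four in place of three.

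Suppose that $\rho_3(U)\le6$ and $\langle U\rangle=V(B)$. Let $U_0$ be the saturation of $U$, and define saturated sets $U_0\subset U_1\subset\cdots$ ending in $V(B)$ as follows. If two adjacent vertices outside $U_i$ have three neighbours each in $U_i$, add both and saturate; the set of added vertices is a \emph{cell}. Otherwise add one vertex with three neighbours in $U_i$. Each adjacent pair and each saturation step lowers $\rho_3$, and the total decrease is at most $6-c\le2$. So cells have two or three vertices.

Direct the edges from $U_{i+1}\setminus U_i$ to $U_i$ towards $U_i$, and use the terms node and group with respect to these edges. We always colour the out-edges of a cell with three colours, as K\"onig's theorem allows, so its nodes form a group. A rainbow subgraph then gains at most four edges from two vertices of a cell, and at most six from three.

Let $F$ be a rainbow copy and let $T=F[U_t]$, where $t$ is least such that $v_T\ge3$. By the last paragraph, $\rho_3(F[U_i])$ is nondecreasing in $i$. By~\eqref{eq:sub} it therefore equals $6$ for $i\ge t$. Hence $e_T=3v_T-6$, and each later step adds to $F$ either nothing or one full node. If $t>0$, the same bounds show that $T$ is a triangle, or a $K_4$ containing a cell of size three. A cell of size three will always be a group by itself, and in the latter case we charge the fourth vertex of $T$ to it. So if the nodes form $g$ groups, then
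\begin{equation}\label{eq:count}
N-1\le\gamma+g,\qquad\text{where }\gamma=v_T-3\text{ if }t=0\text{, and }\gamma=0\text{ otherwise.}
\end{equation}

Let $y=v_B-|U_0|$. If $\rho_3(U_0)-c\le1$, there is at most one cell, and it has size two. Prescribe its nodes in Lemma~\ref{lem:groups}(c) and use two more colours on their other out-edges. This gives $g\le D(y)$. In general, making one cell a group by itself gives $g\le D(y-2)+1$. In alternative (ii) there are no cells, and uncolouring $f$ adds either one group or one colour on $B[U_0]$.

\smallskip
\emph{Case 1: the span of some copy is $V(B)$.} Repeatedly delete from this copy a vertex of degree at most three, as long as more than three vertices remain. By~\eqref{eq:sub} each deleted vertex has degree exactly three. The result $H^*$ thus has $\rho_3(H^*)=6$ and span $V(B)$. Take $U=V(H^*)$.

Suppose that $H^*$ has minimum degree at least four. Colour $B[U_0]$ with $|U_0|\le v_{H^*}+2$ colours. In a rainbow copy, the image of $H^*$ lies in $T$, so $t=0$. But then $3v_{H^*}-6\le v_{H^*}+3$, which is false as $v_{H^*}\ge5$.

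Otherwise $H^*$ is a triangle. If $B=G$ and $c=6$, apply Lemma~\ref{lem:stack} with $g=N-2$, noting that $6N-3\le7g+3$. In the other cases renumber so that $U_0$ is the last set of size at most six. Then $|U_0|\ge c$. Colouring $B[U_0]$ with five colours gives $\gamma=0$ before $f$ is uncoloured. We have $y\le5N-5$ if $c=5$, $y\le4N-4$ if $c=4$, and $y\le4N-5$ in alternative (ii). In each case~\eqref{eq:n1} contradicts~\eqref{eq:count}, so no copy is rainbow.

\smallskip
\emph{Case 2: no copy has span $V(B)$.} Call $A$ a \emph{flat} if it is maximal among the proper subsets of $V(B)$ that contain a copy, equal their own span and have $\rho_3\le6$. A copy is \emph{linked} to $A$ if it has at least three vertices in $A$ and is not contained in $A$. We claim that some flat $A$ has a linked copy and satisfies
\begin{equation}\label{eq:span}
|\langle V(F)\rangle\setminus A|\le v_B/2-1\quad\text{for every linked copy }F.
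\end{equation}

First take a flat $A$ containing a copy with the largest span. Then~\eqref{eq:span} holds, since its left side is at most $\min\{|A|-3,v_B-|A|\}$. Suppose that no copy is linked to $A$, and let $r=v_B-|A|$. The edges not inside $A$ can be coloured with $\max\{r+1,10\}$ colours, and a copy using one of them has at most one edge inside $A$. So they form a reducible set unless $B=G$ and $r\ge3N-2$; in alternative (ii) we have $r+3\le5N/2+2<3N$. In the remaining case every copy has a span of size at most $|A|\le v_B/2+2$, so~\eqref{eq:span} holds for all flats. A flat containing the seed of $B$ has a linked copy, which proves the claim.

Fix such a flat $A$. We show that the edges not inside $A$ form a reducible set. Choose a linked copy $F'$ and a nonempty set $S\subseteq V(F')\setminus A$ that meets at least $3|S|$ edges of $F'[A\cup S]$, with $|S|$ as small as possible. The set $V(F')\setminus A$ qualifies, and a vertex outside $A$ has at most two neighbours in $A$, so $3\le|S|\le N-1$. By the maximality of $A$, the span of $U=A\cup S$ is $V(B)$. Build $B$ from $U$, and put $s=|U_0\setminus A|\le|S|+6-c$. Colour the edges of $B[U_0]$ not inside $A$ with $s+2$ colours.

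Suppose that a linked copy $F$ is rainbow. It meets $U_0\setminus A$, as otherwise its first vertex outside $U_0$ would have three neighbours in $A$. Since $\rho_3(T)=6\le\rho_3(F[A])$, the minimality of $S$ shows that $T$ has at least $3|S|$ edges not inside $A$. These have at most $|S|+4$ colours, even allowing for $f$, which is a contradiction.

So let $F$ be a rainbow copy with at most two vertices in $A$. If $t=0$ then $3v_T-6\le s+3$, so $\gamma\le\lfloor s/3\rfloor$ before $f$ is uncoloured. Also $y\le v_B-N-2-s$. In alternative (ii) this gives $y\le3N-4-s$, and~\eqref{eq:n3} contradicts~\eqref{eq:count}. If $c=4$, then $y\le3N-2-s$. We then use~\eqref{eq:n3} if $s=|S|$, and~\eqref{eq:n2} if $s>|S|$, since in that case $\rho_3(U_0)-c\le1$.

It remains to treat $B=G$ with $c\ge5$. Let $C=\langle V(F')\rangle$. Let $W$ be the smallest set containing every node whose out-neighbours all lie in $Z=(C\cap U_0)\cup W$, and let $Y$ be the set of all other nodes. Make the cell, if there is one, a group by itself, and apply Lemma~\ref{lem:groups}(c) separately to the rest of $W$ and the rest of $Y$.

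If $V(T)\subseteq Z$, then all later nodes of $F$ lie in $W\subseteq C\setminus U_0$. By~\eqref{eq:span}, $|W|\le3N-1-s$ if $c=6$, and $|W|\le3N-4-s$ if $c=5$. A cell can exist only if $c=5$ and $s=|S|$. Counting only the groups that meet $W$, we see that~\eqref{eq:n2} or~\eqref{eq:n3} contradicts~\eqref{eq:count}.

Finally suppose that $V(T)\not\subseteq Z$. We claim that $T$ is a triangle. If not, then $t=0$ and $T$ has minimum degree at least three. As $c\ge5$, the number of $A$--$S$ edges outside $F'$ plus the number of vertices in $U_0\setminus U$ is at most one. Each vertex of $T$ in $A$ has at least two neighbours in $U_0\setminus A$, so it lies in $F'$. A vertex of $T$ in $U_0\setminus U$ then has three neighbours in $F'$. Thus $V(T)\subseteq C\cap U_0$, a contradiction.

Now no later node of $F$ lies in $W$, because the first such node would have out-neighbourhood $V(T)$. So $F$ has $N-1$ full nodes in $Y$. But $|Y|\le(c-1)N-5$, so by~\eqref{eq:n1} at most $N-2$ groups meet $Y$.
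\end{proof}

\subsection{Proofs of Theorems~\ref{thm:det} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemmas~\ref{lem:cases}, \ref{lem:four} and~\ref{lem:twothree}, a counterexample has $k=3$ and $a=1$. Lemma~\ref{lem:last} then contradicts the minimality of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $1$-statement is Theorem~\ref{thm:one}. For the $0$-statement, choose a strictly $2$-balanced $H'\subseteq H$ with $m_2(H')=m_2(H)$ and apply Theorems~\ref{thm:det} and~\ref{thm:reduction} to it. A colouring without a rainbow $H'$ has no rainbow $H$.

For optimality we show that $Q_{7t-3}$ is anti-Ramsey for $Q_t$; the case $t=1$ gives the exponent $7/15$ of~\cite{KMPS}. Take a proper colouring of $Q_{7t-3}$. Each colour on the triangle appears on at most one other edge, so at least $7t-6$ of the independent vertices see none of these colours. Every colour appears at most three times, so each of these vertices shares a colour with at most six others. We can therefore greedily choose $t$ of them with no colour in common, and together with the triangle they form a rainbow $Q_t$.

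Every subgraph $F$ of these graphs with $v_F\ge3$ has $e_F\le3v_F-6$, with equality for the whole graph. Hence
\[
m(Q_{7t-3})=3-\frac6{7t}\qquad\text{and}\qquad m_2(Q_t)=3-\frac1{t+1}.
\]
The first is smaller for $t\le5$, and both equal $20/7$ for $t=6$. So for every $c_0>0$, at $p=c_0n^{-7/20}$ the graph $G_{n,p}$ contains $Q_{39}$, and is thus anti-Ramsey for $Q_6$, with probability bounded away from zero.
\end{proof}

\begin{remark}
For $k=3$, the argument in Lemma~\ref{lem:cases} applies whenever $a\ge4$ and $N-a\ge4$. Hence every strictly $2$-balanced exception with $m_2(H)>5/2$ has $3v_H-8\le e_H\le3v_H-6$ and, by Theorem~\ref{thm:main}, at most $23$ vertices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCMP}
G.~F. Barros, B.~P. Cavalar, G.~O. Mota, and O.~Parczyk, \emph{Anti-Ramsey threshold of cycles}, arXiv:2006.02079.

\bibitem{BHHLM}
N.~Behague, R.~Hancock, J.~Hyde, S.~Letzter, and N.~Morrison, \emph{Thresholds for constrained Ramsey and anti-Ramsey problems}, arXiv:2401.06881.

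\bibitem{Gal}
F.~Galvin, \emph{The list chromatic index of a bipartite multigraph}, J. Combin. Theory Ser. B \textbf{63} (1995), 153--158.

\bibitem{GM}
L.~Grout and B.~Moore, \emph{The pseudoforest analogue for the Strong Nine Dragon Tree Conjecture is true}, J. Combin. Theory Ser. B \textbf{145} (2020), 433--449.

\bibitem{Hak}
S.~L. Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{KKM14}
Y.~Kohayakawa, P.~B. Konstadinidis, and G.~O. Mota, \emph{On an anti-Ramsey threshold for random graphs}, European J. Combin. \textbf{40} (2014), 26--41.

\bibitem{KKM18}
Y.~Kohayakawa, P.~B. Konstadinidis, and G.~O. Mota, \emph{On an anti-Ramsey threshold for sparse graphs with one triangle}, J. Graph Theory \textbf{87} (2018), 176--187.

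\bibitem{KMPS}
Y.~Kohayakawa, G.~O. Mota, O.~Parczyk, and J.~Schnitzer, \emph{The anti-Ramsey threshold of complete graphs}, Discrete Math. \textbf{346} (2023), 113343.

\bibitem{Kup}
E.~Kuperwasser, \emph{On the anti-Ramsey threshold}, arXiv:2501.03439.

\bibitem{NPSS}
R.~Nenadov, Y.~Person, N.~\v{S}kori\'c, and A.~Steger, \emph{An algorithmic framework for obtaining lower bounds for random Ramsey problems}, J. Combin. Theory Ser. B \textbf{124} (2017), 1--38.

\bibitem{RR}
V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{RT}
V.~R\"odl and Zs.~Tuza, \emph{Rainbow subgraphs in properly edge-colored graphs}, Random Structures Algorithms \textbf{3} (1992), 175--182.

\bibitem{TW}
T.-S. Tay and W.~Whiteley, \emph{Generating isostatic frameworks}, Structural Topology \textbf{11} (1985), 21--69.

\bibitem{Viz64}
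V.~G. Vizing, \emph{On an estimate of the chromatic class of a $p$-graph}, Diskret. Analiz \textbf{3} (1964), 25--30.

\bibitem{Viz65}
V.~G. Vizing, \emph{Critical graphs with given chromatic class}, Diskret. Analiz \textbf{5} (1965), 9--17.

\end{thebibliography}

\end{document}
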